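\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Compactness without bubbles]
{Compactness for Critical Elliptic Systems without Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a closed, locally conformally flat manifold $(M,g)$ of dimension $n\ge4$,
consider the critical system
$$\Delta_gU_i+\sum_{j=1}^pA_{ij}(x)U_j=|U_i|^{2^\star-2}U_i,\qquad i=1,\dots,p,$$
where $A$ is symmetric. Hebey proved pseudo-compactness and compactness of its
nonnegative solutions of bounded energy when $A$ stays away from the potential
of the conformal Laplacian. We give a short proof of the whole theorem. It uses
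no bubble decomposition, no classification of entire solutions and no sharp
asymptotics. The Pohozaev identity is applied on a sphere selected by a stopping
rule, and the only nonlinear estimate needed on that sphere is a mean value
inequality.
\end{abstract}

\maketitle

\tableofcontents

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of
dimension $n\ge3$, and $p\ge1$ is an integer. We write
$\Delta_g=-\dv_g\nabla$, $2^\star=2n/(n-2)$ and $q=2^\star-1$. For $X\in\R^p$ we
put $N(X)=(|X_i|^{q-1}X_i)_i$. Given a $C^1$ field $A$ of symmetric $p\times p$
matrices on $M$, we study the system
\begin{equation}\label{Sys}
\Delta_gU+AU=N(U),\qquad U:M\to\R^p .
\end{equation}
Let $S_g$ be the scalar curvature and $c_n=\frac{n-2}{4(n-1)}$. For $p=1$ and
$A=c_nS_g$, the system is the Yamabe equation.

\medskip The main theorem of Hebey \cite[Theorem 9.1]{Heb} concerns locally
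conformally flat manifolds and $H^1$-bounded sequences of nontrivial nonnegative
solutions, whose potentials converge to a coercive limit that stays away from
$c_nS_g\,Id$. It says that the weak limit is nonzero if $n\ge4$, that there is
no blow-up if $n\ge7$, and that there is no blow-up for any $n\ge4$ under a
further sign and coupling condition. The original proof rests on five sections
of blow-up theory: a decomposition into bubbles, pointwise estimates,
$L^2$-concentration, sharp asymptotics near the widest bubble, and rescaling.
We prove the full statement, Theorem \ref{Main} below, with none of these.

\medskip The idea is to let the equation choose the radius in the Pohozaev
identity. Suppose that $u_\alpha\rightharpoonup u$ and
$|u_\alpha(x_\alpha)|\to\infty$. Shrink a ball around $x_\alpha$ until the mean
of $|\Delta(u_\alpha-u)|$ over it first reaches $r^{-3/2}$, where $r$ is the
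radius. This threshold is low enough for $u_\alpha$ to be close to $u$ on a
sphere of comparable radius. It is also high enough for the mean of
$|u_\alpha|^q$ inside the sphere to diverge. The Pohozaev identity then compares
$\int|u_\alpha|^2$ with $\int|u_\alpha|^q$. Since $q<2$ exactly when $n\ge7$,
H\"older's inequality gives a contradiction in these dimensions. We never need
to know what $u_\alpha$ looks like inside the sphere.

\medskip Section \ref{Prel} collects definitions and classical facts. Section
\ref{Small} proves the mean value inequality. The stopping argument is in
Section \ref{Stop}. In Section \ref{Cpt} we discuss earlier work, then state and
prove the compactness theorem. The only results quoted without proof are the
Sobolev and Rellich theorems, standard linear elliptic theory, the conformal
covariance of $\Delta_g+c_nS_g$, and the Brezis--Kato regularity lemma.

\section{Preliminary definitions and facts}\label{Prel}

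We denote by $\la\cdot,\cdot\ra$ and $|\cdot|$ the Euclidean scalar product and
norm of $\R^p$, so that $|N(X)|\le|X|^q$. Matrices carry the operator norm. A
vector or a map is \emph{nonnegative} if all its components are. Solutions of
\eqref{Sys} are weak solutions in $H^1=H^1(M,\R^p)$. The operator $\Delta_g+A$
is \emph{coercive} if its quadratic form dominates a positive multiple of
$\|U\|_{H^1}^2$. The field $A$ is \emph{cooperative} if $A_{ij}\ge0$ on $M$ for
all $i\ne j$. It is \emph{fully coupled} if there is no partition of
$\{1,\dots,p\}$ into nonempty sets $I$, $J$ with $A_{ij}\equiv0$ for all
$i\in I$, $j\in J$. In $\R^n$ we write $\Delta=-\sum\partial_k^2$, and $B_x(r)$
is the ball of center $x$ and radius $r$. The letters $c$ and $C$ denote
positive constants that do not depend on the index $\alpha$ of a sequence.

\medskip Suppose that $g$ is locally conformally flat. Each point then has a
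\emph{flat chart}, namely coordinates in which $g=\varphi^{q-1}dx^2$ on the
closure of a ball $\Omega\subset\R^n$, with $\varphi$ smooth and positive.
Conformal covariance \cite{LeePar} reads
$\Delta(\varphi U)=\varphi^q(\Delta_gU+c_nS_gU)$. Hence, if $U$ solves
\eqref{Sys}, then $u=\varphi U$ solves
\begin{equation}\label{Flat}
\Delta u+Hu=N(u)\quad\text{in }\Omega,
\end{equation}
where $H=\varphi^{q-1}(A-c_nS_g\,Id)$. Moreover
$|u|^{2^\star}dx=|U|^{2^\star}dv_g$.

\medskip Nonnegative solutions of \eqref{Sys}, and all solutions if $p=1$, are
of class $C^{2,\theta}$ for every $\theta\in(0,1)$. Indeed, the lemma of Brezis
and Kato \cite{BreKat}, \cite[Lemma B.3]{StrBook} states that if
$w\in H^1_{loc}$ satisfies $\Delta w=f$ with $|f|\le a(1+|w|)$ and
$a\in L^{n/2}_{loc}$, then $w\in L^m_{loc}$ for all $m<\infty$. In a flat chart
it applies to $w=\sum_iu_i$ with $a=C(1+|u|^{q-1})$, because $|u|\le|w|$. The
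$L^m$ and Schauder estimates \cite{GilTru} do the rest. The same linear
estimates show that solutions bounded in $L^\infty$, with potentials bounded in
$C^1$, are bounded in $C^{2,\theta}$.

\medskip Next we recall the Pohozaev identity. Let $H$ be symmetric and $C^1$,
and let $u$ be a $C^2$ solution of \eqref{Flat} on the closure of a ball
$B=B_y(s)$ with outer normal $\nu$. Then
\begin{equation}\label{Poh}
\int_B\Bigl\la\bigl(H+\tfrac12(x-y)\cdot\nabla H\bigr)u,u\Bigr\ra dx
=-\frac{n-2}2\int_{\partial B}\la u,\partial_\nu u\ra\,d\sigma+R,
\end{equation}
where, with $C$ depending only on $n$ and a bound for $|H|$,
\begin{equation}\label{Rem}
|R|\le Cs\int_{\partial B}\bigl(|\nabla u|^2+|u|^2+|u|^{2^\star}\bigr)d\sigma .
\end{equation}
To see this, take $y=0$, put $Z=x\cdot\nabla u+\frac{n-2}2u$, and integrate the
three identities
\begin{align*}
\la\Delta u,Z\ra&=\dv\bigl(\tfrac12|\nabla u|^2x-\textstyle\sum_iZ_i\nabla u_i\bigr),\\
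\la Hu,Z\ra&=\dv\bigl(\tfrac12\la Hu,u\ra x\bigr)
-\bigl\la(H+\tfrac12x\cdot\nabla H)u,u\bigr\ra,\\
\la N(u),Z\ra&=\dv\bigl(\tfrac1{2^\star}\textstyle\sum_i|u_i|^{2^\star}x\bigr).
\end{align*}

\medskip Full coupling enters only through the following observation of
\cite[Lemma 1.1]{Heb}, whose short proof we include.

\begin{lem}\label{Pos}
If $-A$ is cooperative and $A$ is fully coupled, then every component of a
nonnegative $C^2$ solution $U\not\equiv0$ of \eqref{Sys} is positive on $M$.
\end{lem}

\begin{proof}
We have $\Delta_gU_i+A_{ii}U_i\ge0$. By the strong maximum principle, each $U_i$
is positive or identically zero. If $U_i\equiv0$, the $i$th equation reads
$\sum_{j\ne i}A_{ij}U_j=0$, and no term of this sum is positive. Thus
$A_{ij}\equiv0$ whenever $U_i\equiv0$ and $U_j>0$. By full coupling no component
vanishes.
\end{proof}

\section{Pointwise estimates under small energy}\label{Small}

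This section takes place in $\R^n$, $n\ge3$. The lemma below is a standard
$\varepsilon$-regularity statement. We prove it by the point selection known as
the Heinz trick; see Schoen \cite{SchHar} and Wehrheim \cite{Weh}.

\begin{lem}[Mean Value Inequality]\label{MVI}
There are $\varepsilon>0$ and $C_0>0$, depending only on $n$, with the following
property. Let $u$ be a $C^2$ map from the closure of $B_x(\rho)$ to $\R^p$ such
that
$$|\Delta u|\le|u|^q+\rho^{-2}|u|\qquad\text{and}\qquad
\int_{B_x(\rho)}|u|^{2^\star}\le\varepsilon .$$
Then $|u(x)|\le C_0\,\rho^{-n}\int_{B_x(\rho)}|u|$.
\end{lem}

\begin{proof}
Replacing $u$ by $\rho^{(n-2)/2}u(x+\rho\,\cdot)$, we may assume $x=0$ and
$\rho=1$. We may also assume $u(0)\ne0$. Let $y$ maximize $(1-|y|)^n|u(y)|$ in
the unit ball, and put $d=1-|y|$ and $a=|u(y)|$. On $B_y(d/2)$ we have
$|u|\le2^na$, hence $|\Delta u|\le2^{nq}(a^q+a)$. Set
$$t=\kappa\min\bigl(d,\,a^{-2/(n-2)}\bigr),\qquad \kappa=2^{-1-nq/2}.$$
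Then $t\le d/2$ and $t^2|\Delta u|\le2^{nq+1}\kappa^2a=a/2$ on $B_y(t)$. The
derivative in $\tau$ of the mean of $u$ over $\partial B_y(\tau)$ is $-\tau/n$
times the mean of $\Delta u$ over $B_y(\tau)$. So $u(y)$ differs from the mean
of $u$ over $B_y(t)$ by at most $a/2$, and
\begin{equation}\label{Half}
a\le\frac2{|B_y(t)|}\int_{B_y(t)}|u| .
\end{equation}
By H\"older's inequality, $a^{2^\star}t^n\le C(n)\varepsilon$. If
$t=\kappa a^{-2/(n-2)}$, the left side equals $\kappa^n$, which is impossible
for small $\varepsilon$. Therefore $t=\kappa d$, and \eqref{Half} gives
$|u(0)|\le d^na\le C_0\int_{B_0(1)}|u|$.
\end{proof}

From now on $\varepsilon$ is the constant of Lemma \ref{MVI}.

\section{Asymptotics on a stopping sphere}\label{Stop}

Here $\Omega$ is a ball of $\R^n$, $n\ge3$, and $(H_\alpha)_\alpha$ is a
sequence of symmetric matrix fields converging to $H$ in $C^1(\overline\Omega)$.
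We consider solutions $u_\alpha\in C^2(\overline\Omega,\R^p)$, of any sign, of
\begin{equation}\label{FlatA}
\Delta u_\alpha+H_\alpha u_\alpha=N(u_\alpha),
\end{equation}
and we assume that, for some $E>0$ and $u\in C^2(\overline\Omega,\R^p)$,
\begin{equation}\label{Hyp}
\int_\Omega|u_\alpha|^{2^\star}\le E\qquad\text{and}\qquad
u_\alpha\to u\ \text{ in }L^q(\Omega).
\end{equation}

\begin{thm}[Balance at a Blow-up Point]\label{Bal}
Assume \eqref{FlatA} and \eqref{Hyp}. Suppose that $x_\alpha\to x_0\in\Omega$
and $|u_\alpha(x_\alpha)|\to\infty$. Then there are balls
$B_\alpha=B_{x_\alpha}(s_\alpha)$, with $s_\alpha\to0$, such that the integrals
$I_\alpha=\int_{B_\alpha}|u_\alpha|^q$ and
$J_\alpha=\int_{B_\alpha}|u_\alpha|^2$ satisfy $I_\alpha/|B_\alpha|\to\infty$ and
\begin{equation}\label{BalEq}
\int_{B_\alpha}\la H(x_0)u_\alpha,u_\alpha\ra
=\frac{n-2}2\int_{B_\alpha}\la u(x_0),N(u_\alpha)\ra+o(I_\alpha+J_\alpha).
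\end{equation}
\end{thm}

The proof has two steps, followed by one application of \eqref{Poh}. All
statements are understood for large $\alpha$.

Let $f_\alpha=\Delta(u_\alpha-u)$ in $\Omega$ and $f_\alpha=0$ elsewhere. By
\eqref{FlatA} and \eqref{Hyp}, $\Delta u_\alpha$ converges in $L^1(\Omega)$,
necessarily to $\Delta u$. Thus
\begin{equation}\label{fa}
m_\alpha:=\|f_\alpha\|_{L^1}\to0,\qquad\text{and}\qquad
|f_\alpha|\le|u_\alpha|^q+C|u_\alpha|+C\ \text{ in }\Omega .
\end{equation}
Subtract from $u_\alpha-u$ the Newtonian potential of $f_\alpha$. The difference
is harmonic in $\Omega$ and tends to $0$ in $L^1(\Omega)$, hence in
$C^1_{loc}(\Omega)$. So, uniformly for $y$ near $x_0$,
\begin{equation}\label{Pot}
\begin{split}
|u_\alpha(y)-u(y)|&\le o(1)+C\int|y-z|^{2-n}|f_\alpha(z)|\,dz,\\
|\nabla u_\alpha(y)|&\le C+C\int|y-z|^{1-n}|f_\alpha(z)|\,dz .
\end{split}
\end{equation}
Put $F_\alpha(t)=\int_{B_{x_\alpha}(t)}|f_\alpha|$, and define the
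\emph{stopping radius}
$$r_\alpha=\max\bigl\{t\ge0:\ F_\alpha(t)\ge t^{\,n-3/2}\bigr\}.$$
The maximum exists because $F_\alpha$ is continuous and
$0\le F_\alpha\le m_\alpha$. We have $r_\alpha\to0$ and
\begin{equation}\label{StopEq}
F_\alpha(r_\alpha)=r_\alpha^{\,n-3/2},\qquad
F_\alpha(t)\le\min\bigl(m_\alpha,t^{\,n-3/2}\bigr)\ \text{ for }t\ge r_\alpha .
\end{equation}
Finally, let $d_\alpha(z)=\max(r_\alpha,|z-x_\alpha|)$.

\begin{Step}\label{S1}
The radius $r_\alpha$ is positive, and
\begin{equation}\label{Tail}
\int d_\alpha^{\,2-n}|f_\alpha|=o(1),\qquad
\int d_\alpha^{\,1-n}|f_\alpha|\le Cr_\alpha^{-1/2},\qquad
\int_{B_{x_\alpha}(2r_\alpha)}|u_\alpha|\le Cr_\alpha^n .
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{S1}]
By Tonelli's theorem,
$\int d_\alpha^{-j}|f_\alpha|=j\int_{r_\alpha}^\infty t^{-j-1}F_\alpha(t)\,dt$
for $j>0$. With $j=n-2$, \eqref{StopEq} and dominated convergence give
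$$\int d_\alpha^{\,2-n}|f_\alpha|\le
(n-2)\int_0^\infty\min\bigl(m_\alpha t^{1-n},t^{-1/2}\bigr)dt\to0 .$$
If $r_\alpha=0$ along a subsequence, this estimate and \eqref{Pot} bound
$u_\alpha(x_\alpha)$, contrary to our assumption. So $r_\alpha>0$. With $j=n-1$
we obtain
$$\int d_\alpha^{\,1-n}|f_\alpha|\le(n-1)\int_{r_\alpha}^\infty t^{-3/2}dt
=2(n-1)r_\alpha^{-1/2}.$$
The mean of $|y-z|^{2-n}$ over $y\in B_{x_\alpha}(2r_\alpha)$ is at most
$Cd_\alpha(z)^{2-n}$, as one sees by treating separately the cases
$|z-x_\alpha|\ge4r_\alpha$ and $|z-x_\alpha|<4r_\alpha$. Averaging the first
line of \eqref{Pot} therefore gives the last estimate in \eqref{Tail}.
\end{proof}

\begin{Step}\label{S2}
There is $s_\alpha\in(r_\alpha,2r_\alpha)$ such that, uniformly on
$\Sigma_\alpha=\partial B_{x_\alpha}(s_\alpha)$,
\begin{equation}\label{Sph}
u_\alpha=u(x_0)+o(1)\qquad\text{and}\qquad|\nabla u_\alpha|\le Cr_\alpha^{-1/2}.
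\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{S2}]
Fix an integer $k\ge E/\varepsilon$ and put $\ell_\alpha=r_\alpha/(4k)$. Cut
$B_{x_\alpha}(2r_\alpha)\setminus B_{x_\alpha}(r_\alpha)$ into $k$ concentric
shells of thickness $4\ell_\alpha$. On one of them the integral of
$|u_\alpha|^{2^\star}$ is at most $\varepsilon$. Let $\Sigma_\alpha$ be its
middle sphere. If $z$ is within distance $\ell_\alpha$ of $\Sigma_\alpha$, then
$B_z(\ell_\alpha)$ lies in this shell. Since $|H_\alpha|\le\ell_\alpha^{-2}$,
Lemma \ref{MVI} applies on $B_z(\ell_\alpha)$, and with \eqref{Tail} it gives
$|u_\alpha(z)|\le C$. By \eqref{fa}, $|f_\alpha(z)|\le C$ as well.

Now let $y\in\Sigma_\alpha$. We have just seen that $|f_\alpha|\le C$ on
$B_y(\ell_\alpha)$. For $z$ outside this ball,
$d_\alpha(z)\le|y-z|+2r_\alpha\le(1+8k)|y-z|$. Hence, for $j=n-2$ and $j=n-1$,
$$\int|y-z|^{-j}|f_\alpha(z)|\,dz\le Cr_\alpha^{\,n-j}+C\int d_\alpha^{-j}|f_\alpha| .$$
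Inserting this and \eqref{Tail} into \eqref{Pot} yields \eqref{Sph}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bal}]
Let $B_\alpha$ be the ball bounded by $\Sigma_\alpha$. By \eqref{StopEq},
\eqref{fa} and \eqref{Tail}, we have $r_\alpha^{\,n-3/2}\le I_\alpha+Cr_\alpha^n$.
Therefore
\begin{equation}\label{Low}
I_\alpha\ge\tfrac12r_\alpha^{\,n-3/2},
\end{equation}
and $I_\alpha/|B_\alpha|\to\infty$. Apply \eqref{Poh} to $u_\alpha$ on
$B_\alpha$. Its left side is
$\int_{B_\alpha}\la H(x_0)u_\alpha,u_\alpha\ra+o(J_\alpha)$. By \eqref{Rem} and
\eqref{Sph}, $R=O(r_\alpha^{n-1})$. By \eqref{Sph} and the divergence theorem,
$$-\int_{\Sigma_\alpha}\la u_\alpha,\partial_\nu u_\alpha\ra
=\int_{B_\alpha}\la u(x_0),\Delta u_\alpha\ra+o\bigl(r_\alpha^{\,n-3/2}\bigr).$$
By \eqref{FlatA} and \eqref{Tail}, replacing $\Delta u_\alpha$ by $N(u_\alpha)$
here costs $O(r_\alpha^n)$. The last three errors are $o(I_\alpha)$ by
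\eqref{Low}. This proves \eqref{BalEq}.
\end{proof}

\noindent{\bf Remark 3.1:} For $n=6$, $p=1$ and $u_\alpha\ge0$ we have
$I_\alpha=J_\alpha$, and \eqref{BalEq} becomes $H(x_0)=2u(x_0)$. This is the
flat case of the six-dimensional blow-up condition of Druet \cite{Dru}.

\section{Pseudo-compactness and compactness}\label{Cpt}

We return to the manifold. Let $(A_\alpha)_\alpha$ be a sequence of $C^1$ fields
of symmetric matrices, and consider the family of systems
\begin{equation}\label{Fam}
\Delta_gU_\alpha+A_\alpha U_\alpha=N(U_\alpha)
\end{equation}
under the assumption
\begin{equation}\label{Conv}
A_\alpha\to A\ \text{ in }C^1(M),\qquad\Delta_g+A\ \text{ is coercive}.
\end{equation}

Compactness for equations of this kind began with Schoen's work on the Yamabe
equation \cite{SchNum}. Druet \cite{Dru} treated positive scalar solutions of
bounded energy on general closed manifolds, using the pointwise theory of
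\cite{DHR}. Devillanova and Solimini \cite{DevSol} obtained compactness for the
Brezis--Nirenberg problem when $n\ge7$. Their method was carried over to
conformally flat manifolds by V\'etois \cite{Vet}, and their estimates enter the
proof in \cite{Heb}. Premoselli and V\'etois \cite{PreVet} dealt with
sign-changing scalar solutions and potentials on either side of $c_nS_g$, by
means of the pointwise estimates of \cite{Pre}. See also Carletti and Premoselli
\cite{CarPre} for polyharmonic equations, and Druet and Hebey \cite{DruHeb} for
systems with the nonlinearity $|U|^{2^\star-2}U$. The bounded-energy proofs
known to us start from Struwe's decomposition \cite{Str} and then sharpen it.

We keep the outline of \cite{Heb}, which uses the Pohozaev identity on fixed
balls for pseudo-compactness and on shrinking balls for compactness. Testing
against a solution of $(\Delta_g+A)\Phi=(1,\dots,1)$ is also borrowed from that
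paper, and the choice of a shell free of concentration has its model in
\cite{DevSol}. Our contribution consists of two replacements. The stopping
radius of Section \ref{Stop} takes the place of the analysis of the widest
bubble. The classical removability of points for $L^2$ solutions takes the place
of $L^2$-concentration.

\medskip As in \cite{Heb}, the family \eqref{Fam} is \emph{pseudo-compact} if no
sequence of nonnegative solutions $U_\alpha\not\equiv0$ converges weakly to $0$
in $H^1$. It is \emph{compact} if every $H^1$-bounded sequence of nonnegative
solutions is bounded in $C^{2,\theta}(M)$, $0<\theta<1$. With $Q=A-c_nS_g\,Id$,
the three possible hypotheses are the following.

\medskip (C1) $Q$ is positive definite on $M$, or negative definite on $M$.

\smallskip (C2) $Q_{ii}<0$ on $M$ for all $i$, and $-A$ is cooperative.

\smallskip (C3) $Q_{ii}>0$ on $M$ for all $i$, and $A$ is cooperative.

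\medskip\noindent In \cite[Theorem 9.1]{Heb} cooperativity is required of every
$-A_\alpha$, respectively every $A_\alpha$. It passes to the limit, so the next
statement contains that theorem.

\begin{thm}[Compactness]\label{Main}
Let $(M,g)$ be a closed, connected, locally conformally flat manifold of
dimension $n\ge4$, and let $p\ge1$. Assume \eqref{Conv} and one of
{\rm(C1)}, {\rm(C2)}, {\rm(C3)}. Then the family \eqref{Fam} is pseudo-compact.
It is compact if $n\ge7$. It is also compact for every $n\ge4$ if {\rm(C2)}
holds and $A$ is fully coupled.
\end{thm}

In a flat chart, $u_\alpha=\varphi U_\alpha$ solves \eqref{FlatA}, with
$H_\alpha\to H=\varphi^{q-1}Q$ in $C^1(\overline\Omega)$. Each of (C1)--(C3)
provides a sign $\eta\in\{-1,1\}$, equal to $-1$ under (C2), such that
\begin{equation}\label{Sign}
\eta\la H(x)X,X\ra\ge c|X|^2\qquad
\text{for all }x\in\Omega\text{ and all nonnegative }X\in\R^p .
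\end{equation}
We prove pseudo-compactness first, since the last assertion of the theorem
depends on it.

\begin{proof}[Proof of pseudo-compactness]
Suppose that $U_\alpha\not\equiv0$ are nonnegative solutions with
$U_\alpha\rightharpoonup0$ in $H^1$. Put $\mathbf1=(1,\dots,1)$ and
$\lambda_\alpha=\int_M\la U_\alpha,\mathbf1\ra dv_g$. Then $\lambda_\alpha>0$,
$\lambda_\alpha\to0$ and $\|U_\alpha\|_{L^1}\le\lambda_\alpha$. Along a
subsequence, $|U_\alpha|^{2^\star}dv_g$ converges weakly to a finite measure
$\mu$. The set $\mathcal S=\{x:\mu(\{x\})\ge\varepsilon\}$ is finite.

Let $x\notin\mathcal S$. In a flat chart, choose $\rho$ so small that the
closure of $B_x(2\rho)$ has $\mu$-measure less than $\varepsilon$ and
$|H_\alpha|\le\rho^{-2}$. For large $\alpha$, Lemma \ref{MVI} gives
$|u_\alpha|\le C\lambda_\alpha$ on $B_x(\rho)$. Then
$|\Delta u_\alpha|\le C\lambda_\alpha$ there, and the interior gradient estimate
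applies. Hence
\begin{equation}\label{Away}
|U_\alpha|+|\nabla U_\alpha|=O(\lambda_\alpha)\quad
\text{uniformly on compact subsets of }M\setminus\mathcal S .
\end{equation}

Now let $y$ be any point of $M$. In a flat chart, take a small ball $B=B_y(s)$
whose boundary avoids $\mathcal S$, and apply \eqref{Poh} to $u_\alpha$ on $B$.
By \eqref{Away}, the right side is $O(\lambda_\alpha^2)$. By \eqref{Sign},
$\eta$ times the left side is at least $(c-Cs-o(1))\int_B|u_\alpha|^2$, where
$c$ and $C$ do not depend on $s$. For small $s$ we conclude that
$\int_B|u_\alpha|^2=O(\lambda_\alpha^2)$. Finitely many such balls cover $M$, so
$U_\alpha/\lambda_\alpha$ is bounded in $L^2(M)$.

Along a subsequence, $U_\alpha/\lambda_\alpha\rightharpoonup V$ in $L^2(M)$, and
$\int_M\la V,\mathbf1\ra dv_g=1$. Write $L=\Delta_g+A$. By \eqref{Away},
$N(U_\alpha)/\lambda_\alpha\to0$ locally uniformly off $\mathcal S$. Dividing
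\eqref{Fam} by $\lambda_\alpha$ and passing to the limit, we get
\begin{equation}\label{Weak}
\int_M\la V,L\Psi\ra dv_g=0\quad
\text{for every $C^2$ map $\Psi$ vanishing near }\mathcal S .
\end{equation}
By coercivity and linear regularity, there is a $C^2$ map $\Phi$ with
$L\Phi=\mathbf1$. For small $t>0$, let $\mathcal S_t$ be the $t$-neighborhood of
$\mathcal S$. Choose a smooth function $\chi_t$ supported in $\mathcal S_t$,
equal to $1$ near $\mathcal S$, with $|\nabla^j\chi_t|\le Ct^{-j}$ for
$j=0,1,2$. If $\mathcal S$ is empty, take $\chi_t=0$. Then \eqref{Weak} with
$\Psi=(1-\chi_t)\Phi$ gives
$$1=\int_M\la V,L(\chi_t\Phi)\ra dv_g\le Ct^{-2}\int_{\mathcal S_t}|V|\,dv_g
\le Ct^{\frac{n-4}2}\|V\|_{L^2(\mathcal S_t)} .$$
Since $n\ge4$ and $V\in L^2(M)$, the right side tends to $0$ with $t$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of compactness]
Let $(U_\alpha)_\alpha$ be an $H^1$-bounded sequence of nonnegative solutions.
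By Section \ref{Prel}, it suffices to bound it in $L^\infty$. If this fails
then, along a subsequence, there are points $x_\alpha\to x_0$ with
$|U_\alpha(x_\alpha)|\to\infty$. We may also assume that $U_\alpha\to U$ weakly
in $H^1$ and, since $q<2^\star$, strongly in $L^q$. The limit $U$ is a
nonnegative solution of \eqref{Sys}, so it is $C^2$. In a flat chart around
$x_0$, Theorem \ref{Bal} applies to $u_\alpha=\varphi U_\alpha$ and
$u=\varphi U$.

Suppose first that $n\ge7$, so that $q<2$. By \eqref{BalEq} and \eqref{Sign},
$J_\alpha\le CI_\alpha$. H\"older's inequality then gives
$$I_\alpha\le J_\alpha^{q/2}|B_\alpha|^{1-q/2}\le CI_\alpha^{q/2}|B_\alpha|^{1-q/2}.$$
Thus $I_\alpha\le C|B_\alpha|$, which contradicts $I_\alpha/|B_\alpha|\to\infty$.

Suppose next that $n\ge4$, that (C2) holds and that $A$ is fully coupled. By
pseudo-compactness, $U\not\equiv0$. By Lemma \ref{Pos}, all components of
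$u(x_0)$ are positive. So the integral on the right of \eqref{BalEq} is at least
$cI_\alpha$. By \eqref{Sign}, the integral on the left is at most $-cJ_\alpha$.
Hence $I_\alpha+J_\alpha=o(I_\alpha+J_\alpha)$, which is impossible because
$I_\alpha>0$. Theorem \ref{Main} is proved.
\end{proof}

The argument for $n\ge7$ does not use coercivity. It uses the sign of $U_\alpha$
only for regularity and in \eqref{Sign}. When $p=1$, both hold for solutions of
any sign. The same lines therefore prove the following theorem of Premoselli and
V\'etois \cite[Theorem 1.1]{PreVet}, without the pointwise theory of \cite{Pre}.

\begin{cor}
Let $(M,g)$ be closed, connected and locally conformally flat, with $n\ge7$. Let
$h_\alpha\to h$ in $C^1(M)$, where $h-c_nS_g$ vanishes nowhere. Then every
$H^1$-bounded sequence of solutions, possibly sign-changing, of
$\Delta_gU_\alpha+h_\alpha U_\alpha=|U_\alpha|^{2^\star-2}U_\alpha$ is bounded
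in $C^{2,\theta}(M)$ for every $\theta\in(0,1)$.
\end{cor}

\end{document}
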